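\documentclass{amsart}
\usepackage{amscd,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Torsion}
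\DeclareMathOperator{\Prim}{Prim}

\begin{document}

\title[arrangements beyond fiber-type]
{Lie Algebras Associated to Arrangements beyond Fiber-Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex hyperplane arrangement determines, for each $k\ge1$, an
arrangement of subspaces of codimension $k+1$.  For fiber-type
arrangements, Cohen, Cohen, and Xicot\'encatl identified the integral
homology of the loop space of its complement with the enveloping
algebra of the Lie algebra of the descending central series of the
original arrangement group.  Their theorem is shown to hold for an
arrangement if and only if the Orlik-Solomon algebra is Koszul over
every field.  For an arbitrary arrangement of rank at most $2k+1$, or
$2k+2$ in the central case, the integral loop space homology is the
Yoneda algebra of the Orlik-Solomon algebra.  These bounds are sharp
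for every $k$.  In the next rank, an element of order two in the
holonomy Lie algebra can vanish in the loop space, and the highly
connected, rationally formal subspace complement can fail to be formal
in characteristic two.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be a finite arrangement of affine hyperplanes in $\C^\ell$,
with complement $M(\A)$ and fundamental group $G$.  The subspaces
$H^{k+1}=H\times\dots\times H$, for $H\in\A$, form the \emph{redundant}
arrangement $\A^{k+1}$ in $\C^{(k+1)\ell}$.  Its complement
$M(\A^{k+1})$ is simply connected if $k\ge1$.  Three Lie algebras over
the integers arise from these data:
\begin{enumerate}
\item[(i)] The Lie algebra $E^*_0(G)=\bigoplus_{n\ge1}G_n/G_{n+1}$ of
the descending central series of $G$;

\smallskip

\item[(ii)] The Lie subalgebra $\g(\A,k)$ of the Pontryagin ring
$H_*(\Omega M(\A^{k+1});\Z)$ generated by the classes of degree $2k$,
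the lowest positive degree; and

\smallskip

\item[(iii)] The holonomy Lie algebra $\h=\h(\A)$, with a generator
$x_H$ of weight one for each $H\in\A$, and relations
\begin{equation} \label{eq:holonomy}
\Bigl[x_H,\sum_{H'\supset X}x_{H'}\Bigr]=0
\quad\text{for flats $X\subset H$ of codimension two.}
\end{equation}
\end{enumerate}
This article determines when the first of these describes the homology
of the loop space, and what takes its place otherwise.  The following
notation is used in comparing gradings.

\begin{defn} \label{defn:regrade}
If $L=\bigoplus_{n\ge1}L^n$ is a Lie algebra graded by weight, $L_k$
denotes the same Lie algebra with $L^n$ placed in degree $2kn$.
\end{defn}

The starting point is a theorem of Cohen, Cohen, and Xicot\'encatl
\cite[Theorem~1.3]{CCX}, which extends work of Fadell and Husseini
\cite{FH} and of Cohen and Gitler \cite{CG} on configuration spaces.

\begin{thm} \label{thm:CCX}
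Suppose that $\A$ is fiber-type, and let $k\ge1$.  Then the algebra
$H_*(\Omega M(\A^{k+1});\Z)$ is isomorphic to the enveloping algebra
$U(E^*_0(G)_k)$.  The Hurewicz homomorphism has image isomorphic to
$E^*_0(G)_k$, and gives isomorphisms of graded Lie algebras
\[
\pi_*(\Omega M(\A^{k+1}))/\Tors\cong\Prim H_*(\Omega M(\A^{k+1});\Z)
\cong E^*_0(G)_k .
\]
\end{thm}

The rational form of this result is well understood.  Let
$\sA=\sA(\A)$ be the integral Orlik-Solomon algebra.  Papadima and
Suciu \cite[Theorem~A]{PS} proved that
$\pi_*(\Omega M(\A^{k+1}))\otimes\Q\cong E^*_0(G)_k\otimes\Q$ if and
only if $\sA\otimes\Q$ is Koszul.  For arbitrary $\A$, Denham and Suciu
\cite{DS} described these rational homotopy groups by means of the
Yoneda algebra of $\sA\otimes\Q$.  Both results rest on the rational
formality of $M(\A^{k+1})$, see \cite{FY}, and neither detects torsion.
Recently, Le, Lowen, and McCullough \cite{LLM} found arrangements with
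Koszul Orlik-Solomon algebra which are not fiber-type.

The first result replaces the hypothesis of Theorem~\ref{thm:CCX} by a
necessary and sufficient one.  Write $\phi_n$ for the rank of
$G_n/G_{n+1}$.  The rank of $\A$ is the largest codimension of a flat.

\begin{thm} \label{thm:koszul}
For an arrangement $\A$ of rank $r$, the following are equivalent.
\begin{enumerate}
\item[(a)] The algebra $\sA\otimes\F$ is Koszul for every field $\F$.

\smallskip

\item[(b)] The conclusions of Theorem~\ref{thm:CCX} hold for every
$k\ge1$.

\smallskip

\item[(c)] For every $k\ge1$, the space $\Omega M(\A^{k+1})$ is homotopy
equivalent to the weak product
$\prod_{n\ge1}(\Omega S^{2kn+1})^{\phi_n}$.

\smallskip

\item[(d)] The assertion of either {\rm(b)} or {\rm(c)} holds for one
$k\ge1$ with $2k+1\ge r$.
\end{enumerate}
Under these conditions, $\h$ is torsion free and isomorphic to
$E^*_0(G)$.
\end{thm}

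The next result needs no Koszul hypothesis.  For a commutative ring $R$,
let
\[
\E(\A;R)=\bigoplus_{s\le t}\E^{s,t}(\A;R),\qquad
\E^{s,t}(\A;R)=\Ext^{s,t}_{\sA\otimes R}(R,R),
\]
be the Yoneda algebra, formed with the Koszul sign rule, where $s$ is
the homological degree and $t$ is the weight.  Its diagonal part
$\bigoplus_t\E^{t,t}$ is $U(\h)\otimes R$.  Write $\E(\A;R)_k$ for this
algebra with $\E^{s,t}$ placed in degree $(2k+1)t-s$.

\begin{thm} \label{thm:general}
Let $\A$ be any arrangement, of rank $r$, and let $k\ge1$.  There is a
homomorphism of graded algebras
\[
\psi_k:U(\h_k)\otimes R\longrightarrow H_*(\Omega M(\A^{k+1});R),
\]
bijective in degree $2k$, with the following properties.
\begin{enumerate}
\item[(a)] The map $\psi_k$ is injective in weights at most $2k+3$.

\smallskip

\item[(b)] If $r\le2k+1$, or if $\A$ is central and $r\le2k+2$, then
$\psi_k$ extends to an isomorphism of graded algebras
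\[
\E(\A;R)_k\cong H_*(\Omega M(\A^{k+1});R).
\]
In this range, the Pontryagin ring is determined by the intersection
poset, and $\g(\A,k)\cong\h_k$.
\end{enumerate}
\end{thm}

It is thus the holonomy Lie algebra, with its torsion, that appears in
the loop space.  For the non-Fano arrangement it differs from
$E^*_0(G)$, see Example~\ref{exm:nonfano}.

Over $\Q$, the isomorphism in (b) holds with no bound on the rank, and
one would like the same to be true over $\Z$.  This is false, and all
three bounds in Theorem~\ref{thm:general} are optimal.  Let $\T_n$ be
the central arrangement in $\C^n$ consisting of the $n+2^{n-1}$
hyperplanes
\[
z_i=0\quad(1\le i\le n),\qquad z_1\pm z_2\pm\dots\pm z_n=0.
\]

\begin{thm} \label{thm:sharp}
Let $k\ge1$, and let $\A$ be either $\T_{2k+3}$, which has rank $2k+3$,
or a decone of $\T_{2k+3}$, which has rank $2k+2$.
\begin{enumerate}
\item[(a)] Over $\Z$, the map $\psi_k$ annihilates an element of order
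two and weight $2k+4$ in $\h$.  Hence $\g(\A,k)$ is a proper quotient of
$\h_k$, although $\g(\A,j)\cong\h_j$ for all $j>k$.

\smallskip

\item[(b)] The dimension of $H_{2k(2k+4)}(\Omega M(\A^{k+1});\F_2)$ is
strictly less than that of $\E(\A;\F_2)_k$ in the same degree.  In
particular, the cochain algebra $C^*(M(\A^{k+1});\F_2)$ is not formal.
\end{enumerate}
\end{thm}

So the Lie algebra (ii) depends on $k$, even after regrading.  For
hyperplane complements, where $k=0$, failure of formality in positive
characteristic was found by Matei \cite{Ma}, see also Salvatore
\cite{Sa}.  The spaces in Theorem~\ref{thm:sharp} are $2k$-connected.

The proofs of Theorems \ref{thm:koszul} and \ref{thm:general} use known
tools.  The degree count for large $k$ is an integral counterpart of the
intrinsic formality used in \cite{PS}; compare \cite{Sa} for
configuration spaces.  Loop space homology is computed from Koszul
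cohomology algebras over a field in \cite{ARS,BB}, and the passage from
a Poincar\'e-Birkhoff-Witt basis to a product of loop spaces goes back
to Hilton \cite{Hi}.  The proof of Theorem~\ref{thm:sharp} has two
parts.  A simplex whose facets lie in the coordinate subspaces is made
to link exactly one other subspace, and this forces an iterated
commutator to vanish in the loop space.  That commutator is then
detected in $\h\otimes\F_2$ by a Lie algebra of quadratic polynomials.
The first step is a higher dimensional form of the linking invariants of
line arrangements in \cite{AFG,GV}.  The torsion element found by
computer by Artal Bartolo, Guerville-Ball\'e, and Viu-Sos \cite{AGV} is
a commutator of the same shape, of weight four.

Two questions are not settled here: whether the bound $2k+1\ge r$ can be
dropped from Theorem~\ref{thm:koszul}(d), and whether the Pontryagin
ring is still determined by the intersection poset outside the range of
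Theorem~\ref{thm:general}(b).

The remaining sections are as follows.
\begin{enumerate}
\item[{\S}\ref{sec:redundant}.] Facts about redundant arrangements are
recalled, and a central arrangement is compared with its decone.

\smallskip

\item[{\S}\ref{sec:loop}.] A small model for the chains on the loop
space gives Theorem~\ref{thm:general}.

\smallskip

\item[{\S}\ref{sec:koszul}.] Theorem~\ref{thm:koszul} is proved, and is
applied to an arrangement which is not fiber-type.

\smallskip

\item[{\S}\ref{sec:torsion}.] An element of order two is exhibited in
$\h(\T_n)$ for each odd $n\ge3$.

\smallskip

\item[{\S}\ref{sec:relation}.] This element is shown to vanish in the
loop space when $n=2k+3$, and Theorem~\ref{thm:sharp} is deduced.
\end{enumerate}

\section{Redundant Arrangements} \label{sec:redundant}

This section fixes notation and collects the facts needed later.  Let
$W=\C^{k+1}$ and $\mathbf e=(1,\dots,1)\in W$, and identify
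$\C^{(k+1)\ell}$ with $W^\ell$.  A defining polynomial
$f_H=\sum c_jz_j-b$ for $H\in\A$ gives a map $W^\ell\to W$,
$z\mapsto\sum c_jz_j-b\mathbf e$, also written $f_H$, whose zero set is
$H^{k+1}$.  Abbreviate $M(\A^{k+1})$ to $M_k(\A)$, or to $M_k$.

The algebra $\sA=\bigoplus_{j=0}^r\sA^j$ is a free abelian group, and is
generated as a ring by a basis $\{a_H\}$ of $\sA^1$, see \cite{OT}.  The
following is contained in \cite[Section~2]{CCX}, see also \cite{dLS}.

\begin{prop} \label{prop:cohomology}
The ring $H^*(M_k;\Z)$ is isomorphic to $\sA$, with $\sA^j$ in degree
$(2k+1)j$.  The generator $a_H$ is the pullback under $f_H$ of the
orientation class of $W\setminus\{0\}\simeq S^{2k+1}$.
\end{prop}

Let $\{C_H\}$ be the dual basis of $H_{2k+1}(M_k;\Z)$.  The coefficient
of $C_H$ in the class of a map $S^{2k+1}\to M_k$ is the degree of its
composite with $f_H$.  For $k\ge1$, the space $M_k$ is $2k$-connected,
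so homology suspension identifies $H_{2k}(\Omega M_k)$ with
$H_{2k+1}(M_k)$.  The class corresponding to $C_H$ is denoted by $x_H$.
It is spherical and primitive.

The relations \eqref{eq:holonomy} span the image of the dual of the
product map $\bigwedge^2\sA^1\to\sA^2$.  The next result is due to Kohno
\cite{Ko} over $\Q$; for the integral epimorphism, see
\cite[Section~4]{PoS}.

\begin{thm} \label{thm:kohno}
Sending $x_H$ to the class of a meridian of $H$ defines an epimorphism
of Lie algebras $\h\to E^*_0(G)$ whose kernel is a torsion group.
\end{thm}

Now let $\A$ be central, let $H_0\in\A$, and let $\B$ be the decone, the
arrangement induced on $\{f_{H_0}=1\}$.  The rank of $\B$ is one less
than that of $\A$.  There is a decomposition
$\sA(\A)\cong\sA(\B)\otimes\bigwedge(a_{H_0})$ in which $\sA(\B)$ is
generated by the differences $a_H-a_{H_0}$, see \cite{OT}.  The basis
dual to these generators consists of the $x_H$ with $H\ne H_0$, together
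with $c=\sum_{H\in\A}x_H$.  Consequently,
\begin{equation} \label{eq:cone}
\h(\A)\cong\h(\B)\times\Z c,\qquad
\E(\A;R)\cong\E(\B;R)\otimes R[c].
\end{equation}
The loop space homology splits in the same way.

\begin{prop} \label{prop:cone}
For $k\ge1$, there is an isomorphism of algebras
\[
H_*(\Omega M_k(\B);R)\otimes R[c]\longrightarrow H_*(\Omega M_k(\A);R)
\]
which takes $x_H$ to $x_H$ for $H\ne H_0$, and $c$ to
$\sum_{H\in\A}x_H$.
\end{prop}
\begin{proof}
The map $f_{H_0}:M_k(\A)\to W\setminus\{0\}$ is equivariant for the
diagonal action of $GL(W)$, which is transitive on the target.  It is
therefore a fiber bundle, and its fiber over $\mathbf e$ is $M_k(\B)$.
Choose $v\in M(\A)$ with $f_{H_0}(v)=1$, and put
$\sigma(w)=(v_1w,\dots,v_\ell w)$.  Since $f_H(\sigma(w))=f_H(v)w$, the
map $\sigma$ is an equivariant section representing $\sum C_H$.  Loop
multiplication thus gives a homotopy equivalence
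$\Omega M_k(\B)\times\Omega S^{2k+1}\to\Omega M_k(\A)$, and the stated
map is an isomorphism of modules.

It remains to see that $c$ commutes with the image of
$H_*(\Omega M_k(\B);R)$.  Take $\sigma(\mathbf e)$ as base point.
Looping the action map $SU(W)\times M_k(\B)\to M_k(\A)$ shows that this
image commutes with the image of $H_*(\Omega SU(W);R)$.  On $SU(W)$, the
action map is $g\mapsto\sigma(g\mathbf e)$.  The standard map
$\Sigma\C P^k\to SU(W)$, followed by the projection to $S^{2k+1}$, has
degree $\pm1$ on the top cell.  Its adjoint therefore carries the
fundamental class of $\C P^k$ to a class in $H_{2k}(\Omega SU(W))$ with
image $\pm c$.
\end{proof}

\section{Homology of the Loop Space} \label{sec:loop}

Theorem~\ref{thm:general} is obtained in this section from the cobar
construction of Adams \cite{Ad}, in the reduced form due to Gugenheim
\cite{Gu}.

\begin{thm} \label{thm:cobar}
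Let $X$ be simply connected, with $H_*(X;\Z)$ free of finite type, and
let $V$ be the desuspension of $\widetilde H_*(X;\Z)$.  The tensor
algebra $T(V)$ has a differential $\partial=\sum_{m\ge2}\partial_m$,
where $\partial_m$ is a derivation with
$\partial_mV\subset V^{\otimes m}$, such that $(T(V),\partial)$ is
quasi-isomorphic to the chain algebra $C_*(\Omega X;\Z)$.  Furthermore,
$(T(V),\partial_2)$ is the cobar construction on the coalgebra
$H_*(X;\Z)$.
\end{thm}

These are complexes of free abelian groups, so the model may be tensored
with any $R$.  Apply it to $M_k$, with $k\ge1$.  Then
$V=\bigoplus_{j=1}^rV_j$, where $V_j=\Hom(\sA^j,\Z)$ has degree
$(2k+1)j-1$, and $V_1$ has basis $\{x_H\}$.  Assign weight $j$ to $V_j$.
A word of length $s$ and weight $t$ has \emph{excess} $e=t-s\ge0$, and
degree
\[
(2k+1)t-s=2kt+e .
\]
The homology of $(T(V)\otimes R,\partial_2)$ in length $s$ and weight
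$t$ is $\E^{s,t}(\A;R)$, since this complex is dual to the bar
construction on $\sA$.  The words of excess zero span $T(V_1)$.  Hence,
as observed by L\"ofwall \cite{Lo}, the diagonal part of $\E(\A;R)$ is
\[
T(V_1)/(\partial_2V_2)\otimes R=U(\h)\otimes R .
\]

\begin{lem} \label{lem:degrees}
One has $\partial=\sum_{i\ge0}\delta_i$, where
$\delta_i=\partial_{2+(2k+1)i}$ raises weight by $i$ and lowers excess
by $2ki+1$.  In particular, $\delta_i$ vanishes on $V_j$ if $j\le2ki+1$.
\end{lem}
\begin{proof}
A component of $\partial_m$ which changes weight by $i$ changes degree
by $(2k+1)i-(m-1)$.  This must be $-1$, so $m=2+(2k+1)i$, and $i\ge0$
because $m\ge2$.  The change in excess is $i-(m-1)=-(2ki+1)$.  The last
assertion follows, as $V_j$ has excess $j-1$.
\end{proof}

In particular, $\partial V_1=0$ and $\partial V_2=\partial_2V_2$.  The
inclusion $T(V_1)\subset T(V)$ therefore induces the homomorphism
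$\psi_k$ of Theorem~\ref{thm:general}, which takes $x_H$ to $x_H$.

The words of weight at least $t$ span a subcomplex, and this filtration
is finite in each degree.  It gives a spectral sequence of
Eilenberg-Moore type,
\begin{equation} \label{eq:SS}
E^1=\E(\A;R)_k\Longrightarrow H_*(\Omega M_k;R),
\end{equation}
in which $d^i$ raises weight by $i$ and lowers excess by $2ki+1$.  The
diagonal consists of permanent cycles, and the class in $E^\infty$ of a
homogeneous element $u\in U(\h)\otimes R$ is represented by $\psi_k(u)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A differential $d^i$, $i\ge1$, arriving in $\E^{t,t}$ starts in weight
$t-i$ and excess $2ki+1$.  Its source therefore has length
\[
s=t-(2k+1)i-1\le t-2k-2 .
\]
If $t\le2k+3$, then $s\le1$.  Since $\sA$ is generated by $\sA^1$, there
are no non-zero classes of positive excess and length at most one.  So
$\E^{t,t}$ survives to $E^\infty$, which proves (a).

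If $r\le2k+1$, then $\delta_i=0$ for all $i\ge1$ by
Lemma~\ref{lem:degrees}.  The model is then $(T(V),\partial_2)$ itself,
and its homology algebra is $\E(\A;R)_k$.  If $\A$ is central of rank
$2k+2$, this argument applies to a decone, and the isomorphism for $\A$
follows from \eqref{eq:cone} and Proposition~\ref{prop:cone}.  It
extends $\psi_k$ because it takes $x_H$ to $x_H$.

Finally, a Lie algebra over $\Z$ embeds in its enveloping algebra, by a
theorem of Lazard \cite{La}.  Thus $\psi_k$ maps $\h_k$ isomorphically
onto $\g(\A,k)$.
\end{proof}

\section{Koszul Arrangements} \label{sec:koszul}

The proof of Theorem~\ref{thm:koszul} is given next.  Recall that
$\sA\otimes\F$ is Koszul precisely when $\E^{s,t}(\A;\F)=0$ for
$s\ne t$.

\begin{lem} \label{lem:torsionfree}
If $\sA\otimes\F$ is Koszul for every field $\F$, then
$\E(\A;\Z)=U(\h)$, both $U(\h)$ and $\h$ are free abelian, and
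$\h\to E^*_0(G)$ is an isomorphism.
\end{lem}
\begin{proof}
In each weight, $(T(V),\partial_2)$ is a finite complex of finitely
generated free abelian groups, graded by excess.  For every prime $p$,
its mod $p$ homology is concentrated in excess zero.  By the universal
coefficient theorem, its integral homology is concentrated in excess
zero and is free.

The Hilbert series of $U(\h\otimes\F)=U(\h)\otimes\F$ is therefore
independent of $\F$.  By the Poincar\'e-Birkhoff-Witt theorem, so is the
dimension of each $\h^n\otimes\F$.  Hence $\h$ is free abelian, and
Theorem~\ref{thm:kohno} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Assume (a), and let $k\ge1$.  By the lemma, the $E^1$ term of
\eqref{eq:SS} over $\Z$ lies on the diagonal.  It is concentrated in
even degrees, with a single weight in each degree.  So
\[
\psi_k:U(\h_k)\longrightarrow H_*(\Omega M_k;\Z)
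\]
is an isomorphism, and $\h\cong E^*_0(G)$.  This is an isomorphism of
Hopf algebras, because the $x_H$ are primitive.  The primitives of
$U(\h)\otimes\Q$ are $\h\otimes\Q$, and $\h$ is a direct summand of the
free abelian group $U(\h)$.  Therefore $\Prim U(\h)=\h$.

The Hurewicz homomorphism takes values in the primitives, carries
Samelson products to commutators, and has the $x_H$ in its image.  Its
image is thus exactly $\h_k$.  Since it is rationally injective
\cite{MM} and its target is torsion free, its kernel is the torsion
subgroup.  This proves (b).

Choose a homogeneous basis $\{u_\alpha\}$ of $\h$, ordered by increasing
weight.  An element $u_\alpha$ of weight $n$ is the Hurewicz image of a
map $S^{2kn}\to\Omega M_k$.  This extends to a loop map
$\Omega S^{2kn+1}\to\Omega M_k$, which induces the inclusion
$\Z[u_\alpha]\to U(\h)$ in homology.  Multiply these loop maps in the
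chosen order.  By the Poincar\'e-Birkhoff-Witt theorem, the resulting
map $\prod_n(\Omega S^{2kn+1})^{\phi_n}\to\Omega M_k$ is a homology
isomorphism.  Both spaces are simply connected and of CW type, so (c)
follows.

Each of (b) and (c) implies (d).  Now assume (d).  In either case,
$H_*(\Omega M_k;\Z)$ is free, with Poincar\'e series
$\prod_n(1-t^{2kn})^{-\phi_n}$.  In the first case, this holds because
$E^*_0(G)_k\cong\pi_*(\Omega M_k)/\Tors$ is free.  By
Theorem~\ref{thm:kohno}, this series is also that of $U(\h_k)\otimes\Q$.
So for any field $\F$, Theorem~\ref{thm:general}(b) gives, in each
degree,
\[
\dim\E(\A;\F)_k=\dim U(\h_k)\otimes\Q\le\dim U(\h_k)\otimes\F .
\]
The last space is the diagonal part of the first.  Hence $\E(\A;\F)$ is
diagonal, which is (a).
\end{proof}

Part (c) also accounts for the torsion in the homotopy groups, and for
the iterated loop spaces.

\begin{cor} \label{cor:iterated}
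If $\sA\otimes\F$ is Koszul for every field $\F$, then for all
$k,q\ge1$,
\[
\Omega^qM_k\simeq\prod_{n\ge1}(\Omega^qS^{2kn+1})^{\phi_n}
\quad\text{and}\quad
\pi_q(M_k)\cong\bigoplus_{n\ge1}\pi_q(S^{2kn+1})^{\phi_n}.
\]
\end{cor}

\begin{exm} \label{exm:parallel}
The following is an instance of the parallel connections studied in
\cite{LLM}.  Let $\D$ be the arrangement in $\C^3$ defined by
\[
xyz(x^2-y^2)(x^2-z^2)(y-z).
\]
It is fiber-type, with exponents $1,3,4$, so its Orlik-Solomon ideal has
a quadratic Gr\"obner basis over every field, see \cite{SY}.  Let $\B$
be the decone with respect to $y=z$, and let $\A$ be the cone on
$\B\times\B$, an arrangement of $15$ hyperplanes in $\C^5$.  A tensor
product is Koszul if and only if its factors are \cite{PP}.  Since
\[
\sA(\D)\cong\sA(\B)\otimes\textstyle\bigwedge(a)\quad\text{and}\quad
\sA(\A)\cong\sA(\B)\otimes\sA(\B)\otimes\textstyle\bigwedge(a),
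\]
the arrangement $\A$ satisfies condition (a) of
Theorem~\ref{thm:koszul}.

By the exponents, a modular flat of $\D$ of codimension two lies on at
least four hyperplanes, whereas the codimension two flats contained in
$y=z$ lie on at most three.  A non-trivial parallel connection of
irreducible arrangements is supersolvable only if, in one of the two, a
maximal modular chain passes through the common hyperplane
\cite[Theorem~D]{LLM}.  So $\A$ is not supersolvable, and hence is not
fiber-type \cite{Te}.
\end{exm}

\section{Torsion in the Holonomy Lie Algebra} \label{sec:torsion}

Throughout this section, $n\ge3$ and $\h=\h(\T_n)$.  Let
$\mathsf V=\{\pm1\}^n/\pm1$ be the set of sign vectors up to overall
sign.  Write $x_i$ for the generator of $\h$ corresponding to $z_i=0$,
and $y_v$ for the one corresponding to $\sum v_iz_i=0$, where
$v\in\mathsf V$.  Let $\sigma_i$ change the $i$-th sign.  The $\sigma_i$
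are commuting involutions of $\mathsf V$ with
$\sigma_1\cdots\sigma_n=1$.  Call $\sigma_1v,\dots,\sigma_nv$ the
\emph{neighbors} of $v$.  They are distinct from each other and from
$v$.

\begin{lem} \label{lem:presentation}
The defining relations of $\h$ are
\begin{equation} \label{eq:relations}
\begin{aligned}
{[}x_i,x_j]&=0,\qquad [x_i,y_v]=[y_v,y_{\sigma_iv}],\\
[y_v,y_w]&=0\quad\text{if $v$ and $w$ are not neighbors.}
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
Since $n\ge3$, the pencil spanned by two coordinate hyperplanes contains
no third member of $\T_n$.  The pencil spanned by $z_i$ and
$\sum v_jz_j$ contains exactly one more, that of $\sigma_iv$.  Now let
$v$ and $w$ represent distinct elements of $\mathsf V$, and let $I$ be
the set of positions where they agree.  The entries of $av+bw$ are
$\pm(a+b)$ on $I$ and $\pm(a-b)$ elsewhere.  This vector is a multiple
of a sign vector only if $ab=0$.  It is a non-zero multiple of a
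coordinate vector only if $I$ or its complement has one element, that
is, only if $v$ and $w$ are neighbors.  So the codimension two flats lie
on two hyperplanes, except for those given by the triples
$\{x_i,y_v,y_{\sigma_iv}\}$.  The relations \eqref{eq:holonomy} then
reduce to \eqref{eq:relations}.
\end{proof}

For $v\in\mathsf V$, put
\[
\xi_v=[x_1,[x_2,\dots,[x_n,y_v]\cdots]]\in\h^{n+1}.
\]
The order of the $x_i$ is immaterial.  Write $\xi$ for $\xi_v$ with
$v=(1,\dots,1)$.

\begin{thm} \label{thm:torsion}
The image of $\xi$ in $\h\otimes\F_2$ is non-zero.  If $n$ is odd, then
$\xi$ has order two.
\end{thm}
\begin{proof}
By \eqref{eq:relations}, $x_i$ commutes with $y_v+y_{\sigma_iv}$.  Hence
$\xi_{\sigma_iv}=-\xi_v$.  Applying this for $i=1,\dots,n$ gives
$\xi=(-1)^n\xi$, so $2\xi=0$ if $n$ is odd.  It remains to map $\h$ to a
Lie algebra over $\F_2$ in which $\xi$ survives.  The construction is
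modeled on the representations by rank one operators which occur in
middle convolution \cite{DR}.

Choose a skew-symmetric matrix $(\omega_{vw})$, indexed by $\mathsf V$,
with $\omega_{vw}=\pm1$ if $v$ and $w$ are neighbors, and
$\omega_{vw}=0$ otherwise.  Give $\Q[e_v:v\in\mathsf V]$ the Poisson
bracket with $\{e_v,e_w\}=\omega_{vw}$.  Let $\s^1$ be the free abelian
group on the polynomials $g_v=e_v^2/2$.  For each $m\ge2$, let $\s^m$ be
a copy of the group of homogeneous quadratic polynomials with integer
coefficients.  For such a polynomial $p$,
\begin{equation} \label{eq:poisson}
\{g_v,g_w\}=\omega_{vw}e_ve_w\quad\text{and}\quad
\{g_v,p\}=e_v\{e_v,p\}.
\end{equation}
So the Poisson bracket gives pairings $\s^m\otimes\s^{m'}\to\s^{m+m'}$,
which make $\s=\bigoplus\s^m$ a Lie algebra over $\Z$.  Let
$\bar\s=\s\otimes\F_2$.  For $m\ge2$, the space $\bar\s^m$ is the
quadratic part of $S=\F_2[e_v:v\in\mathsf V]$.  In particular, the
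squares $e_v^2$ are linearly independent in $\bar\s^m$.

Modulo two, $\omega$ is symmetric and invariant under $\sigma_i$.  Fix
$i$, and write $v'=\sigma_iv$.  Then $\omega_{v'w}=\omega_{vw'}$ in
$\F_2$.  It follows that the derivation $\theta_i$ of $S$ given by
$\theta_i(e_v)=e_{v'}$ is also a derivation of the Poisson bracket.
Define $D_i:\bar\s^m\to\bar\s^{m+1}$ by
\[
D_i(g_v)=e_ve_{v'},\qquad D_i(p)=\theta_i(p)\quad\text{for
$p\in\bar\s^m$, $m\ge2$.}
\]
Then $D_i$ is a derivation of $\bar\s$.  On two elements of weight at
least two, this has just been noted.  In the remaining cases,
\eqref{eq:poisson} gives
\begin{align*}
D_i[g_v,p]&=e_{v'}\{e_v,p\}+e_v\{e_{v'},p\}+e_v\{e_v,\theta_ip\}
=[D_ig_v,p]+[g_v,D_ip],\\
[D_ig_v,g_w]+[g_v,D_ig_w]
&=\omega_{vw}(e_{v'}e_w+e_ve_{w'})+(\omega_{v'w}+\omega_{vw'})e_ve_w
=D_i[g_v,g_w].
\end{align*}
The $D_i$ commute, because the $\theta_i$ do, and because
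\[
D_jD_i(g_v)=e_{\sigma_jv}e_{\sigma_iv}+e_ve_{\sigma_i\sigma_jv}
\]
is symmetric in $i$ and $j$.  One may therefore form the semidirect
product of $\bar\s$ with the abelian Lie algebra on $D_1,\dots,D_n$.  By
\eqref{eq:poisson}, the assignment $x_i\mapsto D_i$, $y_v\mapsto g_v$
respects the relations \eqref{eq:relations}.

For $I\subset[n]=\{1,\dots,n\}$, write $\sigma_I=\prod_{i\in I}\sigma_i$.
By the Leibniz rule, the image of $\xi_v$ is
\[
\theta_1\cdots\theta_{n-1}(e_ve_{\sigma_nv})
=\sum_{I\subset[n-1]}e_{\sigma_Iv}\,e_{\sigma_{[n]\setminus I}v}.
\]
Here $\sigma_{[n]\setminus I}=\sigma_I$, and $I\mapsto\sigma_Iv$ is a
bijection from the subsets of $[n-1]$ to $\mathsf V$.  The image of
$\xi_v$ is thus $\sum_{w\in\mathsf V}e_w^2$, which is non-zero in
$\bar\s^{n+1}$.
\end{proof}

\section{A Relation in the Homology of the Loop Space}
\label{sec:relation}

In this section, $n=2k+3$, so that $W=\C^{k+1}$ has real dimension
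$n-1$.  The vanishing of $\psi_k(\xi)$ is established in an auxiliary
complex $P$ which maps to $M_k(\T_n)$.

Let $w_1,\dots,w_n$ be the vertices of a regular simplex inscribed in
the unit sphere of $W$.  Up to a scalar, the only real linear relation
among them is $\sum w_i=0$.  Let $S_i$ be a copy of this sphere, with
base point $w_i$, and put $w=(w_1,\dots,w_n)$.  Let
$\Delta=\{t\in\mathbb R^n\mid t_i\ge0,\ \sum t_i=1\}$, so that
$\partial\Delta$ is also a sphere of dimension $2k+1$.  Define
\[
P=\bigl\{(t,u)\in\partial\Delta\times S_1\times\dots\times S_n \mid
u_i=w_i\ \text{whenever}\ t_i>0\bigr\}.
\]
This finite complex contains the sphere $\partial\Delta\times\{w\}$.  It
also contains a copy of $S_i$ over each point of the facet $t_i=0$, and
a copy of $S_i\times S_j$ over each point with $t_i=t_j=0$.

\begin{lem} \label{lem:map}
For $k\ge0$, there is a map $f:P\to M_k(\T_n)$ which carries the class
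of $S_i$ to $C_H$ for $H=\{z_i=0\}$, and the class of
$\partial\Delta\times\{w\}$, suitably oriented, to $C_H$ for
$H=\{z_1+\dots+z_n=0\}$.
\end{lem}
\begin{proof}
For a sign vector $v$, define $\lambda_v:\Delta\to W$ by
$\lambda_v(t)=\sum v_it_iw_i$.  This vanishes only when all the $v_it_i$
are equal, that is, when $v=\pm(1,\dots,1)$ and $t$ is the barycenter.
Choose $\epsilon>0$ with $n\epsilon<\|\lambda_v(t)\|$ for all $v$ and
all $t\in\partial\Delta$.  Define $f(t,u)=(z_1,\dots,z_n)$ by
\[
z_i=(t_i+\epsilon)u_i=t_iw_i+\epsilon u_i .
\]
Each $z_i$ is non-zero, and $\sum v_iz_i$ is within $n\epsilon$ of
$\lambda_v(t)$.  So $f$ takes values in $M_k(\T_n)$.

On a copy of $S_i$, the map $z_i$ has degree one, the other $z_j$ are
constant, and each $\sum v_jz_j$ stays in a ball which misses the
origin.  On $\partial\Delta\times\{w\}$, each $z_i$ stays on a ray, and
$\sum v_iz_i$ is homotopic in $W\setminus\{0\}$ to $\lambda_v$.  If
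$v\ne\pm(1,\dots,1)$, then $\lambda_v$ has no zero on $\Delta$, so its
degree on $\partial\Delta$ is zero.  Otherwise it is a homeomorphism
from $\Delta$ onto a simplex with the origin in its interior, and the
degree is $\pm1$.
\end{proof}

Assume now that $k\ge1$.  The cells of $P$ outside
$\partial\Delta\times\{w\}$ have dimension at least $2k+1$, so $P$ is
$2k$-connected.  Let $x_i$ and $y$ in $H_{2k}(\Omega P;\Z)$ correspond
to $S_i$ and to $\partial\Delta\times\{w\}$.  The $x_i$ commute, since
$P$ contains the products $S_i\times S_j$.

\begin{lem} \label{lem:series}
The group $H_*(\Omega P;\Z)$ is free abelian.  With $s=t^{2k}$, its
Poincar\'e series in $t$ is
\[
\frac{1}{(1-s)^n-s+s^{n+1}} .
\]
\end{lem}
\begin{proof}
Let $F$ be the homotopy fiber of the projection $P\to\prod S_i$.  It is
simply connected.  Let $\Pi S_i$ be the space of paths in $S_i$ starting
at $w_i$.  For a non-empty proper subset $\tau\subset[n]$, let
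$\Delta_\tau$ be the face of $\Delta$ with vertex set $\tau$, and put
\[
Y_\tau=\prod_{i\in\tau}\Omega S_i\times\prod_{i\notin\tau}\Pi S_i .
\]
Then $F$ is the union of the spaces $\Delta_\tau\times Y_\tau$ inside
$\partial\Delta\times\prod\Pi S_i$.  Filtering $F$ by the skeleta of
$\partial\Delta$ gives a spectral sequence with
\[
E^1_{m,*}=\bigoplus_{|\tau|=m+1}H_*(Y_\tau;\Z)
=\bigoplus_{|\tau|=m+1}\Z[x_i:i\in\tau].
\]
The differential $d^1$ is the simplicial boundary, with $x_i$ set to
zero when the vertex $i$ is removed.  So $(E^1,d^1)$ is a direct sum of
complexes indexed by the monomials in the $x_i$.

A monomial with support $I$ contributes the complex with basis the faces
$\tau\supset I$ of $\partial\Delta$.  If $I=\emptyset$, this is the
chain complex of $\partial\Delta$.  If $I=[n]$, it is zero.  In all
other cases, it becomes acyclic when the cell $\Delta$ is adjoined, so
its homology is a single $\Z$ in dimension $n-2=2k+1$.  Apart from
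$E^2_{0,0}$, the $E^2$ term thus lies in odd total degrees greater than
one, and the spectral sequence collapses.  Hence $\widetilde H_*(F;\Z)$
is free, with one generator of degree $2k(d+1)+1$ for each monomial of
degree $d$ which is not divisible by $x_1\cdots x_n$.

The model of Theorem~\ref{thm:cobar} for $F$ is concentrated in even
degrees, so its differential is zero.  Therefore $H_*(\Omega F;\Z)$ is
free, with Poincar\'e series $1/(1-g)$, where $g=s(1-s^n)/(1-s)^n$.  The
Serre spectral sequence of $\Omega F\to\Omega P\to\prod\Omega S_i$ also
lies in even degrees.  Consequently, $H_*(\Omega P;\Z)$ is free, with
Poincar\'e series $(1-s)^{-n}(1-g)^{-1}$, as asserted.
\end{proof}

\begin{thm} \label{thm:relation}
In $H_*(\Omega P;\Z)$, one has
$[x_1,[x_2,\dots,[x_n,y]\cdots]]=0$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:series}, it suffices to work over $\Q$.  Let $B$ be
the free product of the algebras $\Q[x_1,\dots,x_n]$ and $\Q[y]$, with
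primitive generators of weight one.  Let
$\varphi:B\to H_*(\Omega P;\Q)$ be the evident map of Hopf algebras.
The Hilbert series of $B$ is $1/((1-s)^n-s)$.  In weight $n+1$, this
exceeds the series of Lemma~\ref{lem:series} by one.  So $\ker\varphi$
contains a non-zero element $\kappa$ of weight $n+1$.

Replacing $u_i$ by $w_i$ defines a retraction of $P$ onto the subcomplex
$P_i=\{u_i=w_i\}$.  The part of $P_i$ lying over the closed star of the
$i$-th vertex of $\partial\Delta$ deformation retracts to
$\prod_{j\ne i}S_j$, by moving $t$ linearly to that vertex.  The rest of
$P_i$ is a single cell, lying over the facet $t_i=0$.  It is attached
within the copy of the star in $\partial\Delta\times\{w\}$, which is
contractible.  Hence
\[
P_i\simeq S^{2k+1}\vee\prod_{j\ne i}S_j ,
\]
where the first summand represents $y$.  Over a field, the loop space
homology of a wedge of simply connected spaces is the free product of
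the loop space homologies \cite{Le}.  So the composite of $\varphi$ with
the map induced by $P\to P_i$ is the quotient map $B\to B/(x_i)$.
Likewise, the projection $P\to\prod S_j$ yields the quotient map
$B\to B/(y)$.

The algebra $B$ is multigraded by the number of occurrences of each
generator.  By the preceding paragraph, every multihomogeneous component
of an element of $\ker\varphi$ involves all $n+1$ generators.  Thus
$\varphi$ is injective in weights at most $n$, and $\kappa$ is linear in
each generator.  The reduced coproduct of $\kappa$ lies in
$B^{\le n}\otimes B^{\le n}$ and is annihilated by
$\varphi\otimes\varphi$, so it is zero.  Hence $\kappa$ is primitive,
and belongs to the Lie algebra generated by the $x_i$ and $y$.  As the
$x_i$ commute, the multilinear part of this Lie algebra is spanned by
$[x_1,[x_2,\dots,[x_n,y]\cdots]]$.  This commutator is therefore a
non-zero multiple of $\kappa$.
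\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First let $\A=\T_n$, with $n=2k+3$.  By Theorem~\ref{thm:torsion}, the
element $\xi\in\h^{2k+4}$ has order two.  By Lemma~\ref{lem:map} and
Theorem~\ref{thm:relation}, $\psi_k(\xi)=0$.  Now let $\B$ be a decone
of $\T_n$.  Since $\xi$ has weight greater than one, it lies in the
factor $\h(\B)$ of \eqref{eq:cone}.  The map
$H_*(\Omega M_k(\B);\Z)\to H_*(\Omega M_k(\T_n);\Z)$ is injective by
Proposition~\ref{prop:cone}, so $\psi_k(\xi)=0$ for $\B$ as well.  If
$j>k$, both arrangements have rank at most $2j+1$, and
Theorem~\ref{thm:general}(b) applies.  This proves (a).

For either arrangement, $\xi$ is non-zero in $\h\otimes\F_2$, hence in
$U(\h)\otimes\F_2$, and its image under $\psi_k$ is zero.  So $\xi$ is
the target of a differential in the spectral sequence \eqref{eq:SS} over
$\F_2$.  This gives the strict inequality in (b).  If $C^*(M_k;\F_2)$
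were formal, the Eilenberg-Moore theorem would identify
$H^*(\Omega M_k;\F_2)$ with the dual of $\E(\A;\F_2)_k$, contradicting
this inequality.
\end{proof}

The same complex $P$, with $k=0$, shows that $\h$ cannot be replaced by
$E^*_0(G)$ in Theorem~\ref{thm:general}(b).

\begin{exm} \label{exm:nonfano}
The arrangement $\T_3$ is the non-Fano arrangement.  Here $P$ is the
boundary of a triangle, with a cylinder over each edge and a torus over
each vertex.  By Lemma~\ref{lem:map}, the group $G$ contains elements
$X_1,X_2,X_3,Y$, representing $x_1,x_2,x_3$, and $\pm y_{(1,1,1)}$, with
\[
[X_1,X_2]=[X_2,X_3]=[X_3,YX_1Y^{-1}]=1 .
\]
By the last relation, $[X_3,X_1]$ lies in $G_3$, and is congruent to
$[X_3,[Y,X_1]]^{-1}$ modulo $G_4$.  By the first two, it commutes with
$X_2$.  So $\xi$ vanishes in $G_4/G_5$, and this group is a proper
quotient of the finitely generated group $\h^4$.  On the other hand,
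$\g(\T_3,k)\cong\h_k$ for all $k\ge1$, since $\T_3$ has rank three.
Thus there is no $k\ge1$ for which $\g(\T_3,k)$ and $E^*_0(G)_k$ are
isomorphic, even as graded groups.
\end{exm}

\end{document}
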